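\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tint}{\int_{\T^d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
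\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Optimal splitting and sharp waiting times for SPMEs]{Optimal parabolic-hyperbolic splitting and the sharp waiting time criterion for stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare solutions to the porous media equation with linear conservative noise pointwise with solutions to the deterministic equation. Along the stochastic flow and for short times $t$, the solution lies between the deterministic solutions started from $e^{-\eps}u_0$ and $e^{\eps}u_0$, where $\eps$ is of order $\sqrt t$. Up to the flow, its support is therefore the deterministic support, with a relative error in time whose order we show to be optimal. We deduce a necessary and sufficient condition for a waiting time phenomenon, valid for integrable data and arbitrary open sets. This closes the logarithmic gap in the criteria of Sauerbrey and Utley. We also determine short waiting times to leading order. The main tool is a matrix version of the Aronson--B\'enilan estimate.
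\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the support of non-negative solutions to
\begin{equation}\label{spme}\tag{sPME}
\begin{cases}
\d u=\Delta(u^m)\,\d t-\diver(u\circ \d W),\\
u(0)=u_0,
\end{cases}
\end{equation}
on the torus $\T^d$, where $m>1$ and the Wiener process $W$ is colored in space. Finite speed of propagation is known for source-type noise by Barbu and R\"ockner \cite{BR}, Gess \cite{Gess} and Fischer and Gr\"un \cite{FiG}, and for superlinear conservative noise by Gr\"un, Sauerbrey and Utley \cite{GSU}. The linear conservative noise in \eqref{spme} transports mass along the stochastic flow
\begin{equation}\label{flow}
\d\phi_t=\circ\,\d W(t,\phi_t),\qquad \phi_0=\id,
\end{equation}
however small the density is. Sauerbrey and Utley \cite{SU} therefore measure the motion of the support relative to $\phi$. They prove finite speed of propagation, and they give one sufficient and one necessary condition for a ball transported by $\phi$ to remain empty for a positive time. To our knowledge these are the best available results. The two conditions do not meet: the first bounds $u_0$ in $L^2$ and contains a logarithmic factor, while the second involves the mass of $u_0$. For instance, the critical profile $x_+^{2/(m-1)}$ is left undecided.

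Let $P_t$ be the solution semigroup of $\partial_tU=\Delta(U^m)$. Under the assumptions of \cite{SU} on the noise, and for all non-negative $u_0\in L^1(\T^d)$, we prove the following.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} Almost surely, for short times,
\[
P_t[e^{-\eps}u_0]\le u(t)\circ\phi_t\le P_t[e^{\eps}u_0],\qquad \eps=O\bigl(\sqrt{t\log\log(1/t)}\bigr).
\]
\item\label{II} The set $\phi_t^{-1}(\supp u(t))$ lies between the deterministic supports at the times $e^{-\eps}t$ and $e^{\eps}t$. Here $\eps$ has the same order and does not depend on $u_0$. This order cannot be improved.
\item\label{III} An open set $O$, transported by $\phi$, remains empty for a positive time if and only if
\[
\cM(O):=\sup_{x\in O}\,\sup_{r>0}\;r^{-d-\frac{2}{m-1}}\int_{B_r(x)}u_0<\infty.
\]
The waiting time is comparable to $\cM(O)^{1-m}$. If the deterministic waiting time $\tau$ is small, the two waiting times agree up to a relative error of order $\sqrt\tau$.
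\end{enumerate}
The condition in \ref{III} is the classical one for the deterministic equation \cite{Ali,AC,BCP}. Thus the noise has no influence on whether the support waits relative to the flow.

In the rest of this section we outline the method, discuss further literature and fix notation. Section~\ref{S:results} contains the precise statements. In Section~\ref{S:flow} we estimate the flow and use it to transform \eqref{spme} into a random PDE. Section~\ref{S:det} is deterministic and contains the matrix Aronson--B\'enilan estimate. We prove \ref{I} and the inclusions in \ref{II} in Section~\ref{S:split}, and \ref{III} and the optimality in Section~\ref{S:wait}. Two auxiliary lemmas are proved in the appendices.

\subsection{The barrier method}
Put $J=\det D\phi_t$. The density $v=J\cdot(u\circ\phi_t)$ solves
\[
\partial_tv=\diver\bigl(A\nabla (v/J)^m\bigr),\qquad A=J(D\phi_t)^{-1}(D\phi_t)^{-\top},
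\]
and $A-I$ and $J-1$ are of order $\sqrt t$. We use deterministic solutions with a slowly varying initial amplitude as barriers for this equation. Let $U=P_t[e^\mu g]$. Letting $\mu$ depend on time produces the term $\mu' Y$, where
\[
Y=\partial_\mu U=U+(m-1)t\,\partial_tU\ge0.
\]
This term has to dominate the errors caused by $A$ and $J$, the worst of which is $(A-I):D^2(U^m)$. The estimate of Aronson and B\'enilan \cite{AB} controls $\Delta(U^m)$ by $Y/t$, but $A$ is anisotropic and we need the whole Hessian. Our key observation is that
\[
|D^2(U^m)|\le C(d,m)\,Y/t
\]
holds pointwise. It follows from the inequality
\begin{equation}\label{matrixintro}
D^2p\ge-\frac{d(m-1)+2}{4}\Bigl(\frac{\partial_tp}{p}+\frac1t\Bigr)I,\qquad p=\frac m{m-1}U^{m-1},
\end{equation}
proved in Theorem~\ref{thm:matrix}. With it, $|\mu'|\approx t^{-1/2}$ suffices, which explains the rate in \ref{I}. The barriers degenerate exactly where the deterministic solution does, so no iteration over scales is needed and no logarithm is lost in \ref{III}.

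A second difficulty is that $J$ is neither differentiable in time nor twice differentiable in space. We split $\log J$ into two parts, each of which has one of these properties, and build the first part into the barrier.

\subsection{Other related literature}
The transformation by the flow is Kunita's method of characteristics \cite{Kun}; see \cite{ASV} for a recent use in regularity theory. We justify it by the randomly localized mass identity of \cite{SU}. Explicit barriers for a transformed equation were used for source-type noise in \cite{Gess}. For deterministic drifts, expansion of the support relative to streamlines is studied by Kim and Zhang \cite{KZ}. The necessary condition in \cite{SU} adapts an argument of Chipot and Sideris \cite{CS}.

The positivity of $Y$ is classical \cite{AB,BC}. Scalar extensions of the Aronson--B\'enilan estimate are given in \cite{LNVV}, and recent gradient estimates near the free boundary in \cite{LWZ}. In the formal limit $m\downarrow1$, inequality \eqref{matrixintro} becomes Hamilton's estimate $D^2\log U\ge -I/(2t)$ for the heat equation \cite{Ham}. For $m>1$ and $d\ge2$ the term $\partial_tp/p$ cannot be omitted, because semiconvexity would make the pressure Lipschitz, which fails at focusing points \cite{AG}. We have not found \eqref{matrixintro} in the literature. Its proof uses Hamilton's maximum principle for tensors, together with the device of extending the null vector non-trivially, as in Andrews \cite{And}.

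\subsection{Notation}
We fix $L,T\in(0,\infty)$, the torus $\T^d=\R^d/2L\Z^d$ and a filtered probability space satisfying the usual conditions. It carries independent $\R^d$-valued Brownian motions $(\beta_k)_{k\in\N}$. We also use the following conventions.
\begin{itemize}
\item Functions on $\T^d$ are identified with their periodic extensions, and $B_r(x)$ is a ball in $\R^d$.
\item For $g\in L^1_+(\T^d)$, $\bar g$ is the mean of $g$ and $\supp g$ is the support of the measure $g\,\d x$.
\item With $\alpha$ from \eqref{A3} below,
\[
n=m-1,\qquad \kappa=\frac{2}{nd+2},\qquad \gamma=\frac\alpha2,\qquad \theta=\frac12-\frac\alpha8 .
\]
\item Constants $c,C>0$ depend on $d,m,L,\alpha$ unless stated otherwise. In probabilistic estimates they may also depend on the noise coefficients and on $T$.
\end{itemize}

\section{Rigorous statement of the main results}\label{S:results}

We assume throughout that
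\begin{gather}
u_0\in L^1(\T^d),\qquad u_0\ge0,\qquad \bar u_0>0,\tag{A1}\label{A1}\\
m\in(1,\infty),\tag{A2}\label{A2}
\end{gather}
and that, for some $\alpha\in(0,1)$,
\begin{equation}\tag{A3}\label{A3}
W(t,x)=\sum_{k=1}^\infty\psi_k(x)\beta_k(t),\qquad \psi\in C^{2+\alpha}(\T^d;\ell^2),\qquad \Psi_2:=\sum_{k=1}^\infty\psi_k\nabla\psi_k\in C^{2+\alpha}(\T^d;\R^d).
\end{equation}
These are the assumptions of \cite{SU}, except that $u_0\in L^2(\T^d)$ is required there. For such data, $u$ denotes the kinetic solution of Fehrman and Gess \cite{FG}; the properties we need are listed in Lemma~\ref{lem:kinetic}. Among them is a pathwise $L^1$-contraction. For general $u_0$, the solutions started from $u_0\wedge k$ therefore converge almost surely in $C([0,T];L^1(\T^d))$ as $k\to\infty$, and we let $u$ be their limit.

All errors will be expressed through one quantity, which depends only on the flow.

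\begin{defn}
For $0\le s<t\le T$ let $\phi_{s,t}=\phi_t\circ\phi_s^{-1}$. The \emph{distortion} of the flow on $[s,t]$ is
\[
N_{s,t}=(t-s)^\theta\sup_{s\le r'<r\le t}\frac{\|D\phi_{s,r}-D\phi_{s,r'}\|_{C^{1+\gamma}(\T^d)}}{(r-r')^\theta},\qquad N_t=N_{0,t}.
\]
\end{defn}

\begin{prop}\label{prop:N}
For $t\in(0,T]$ and $\lambda\in(0,1]$,
\begin{equation}\label{tail}
\P(N_t>\lambda)\le Ce^{-c\lambda^2/t}.
\end{equation}
Moreover, almost surely,
\begin{equation}\label{LIL}
\limsup_{t\downarrow0}\frac{N_t}{\sqrt{t\log\log(1/t)}}\le C\qquad\text{and}\qquad \sup_{0\le s<t\le T}\frac{N_{s,t}}{(t-s)^\theta}<\infty .
\end{equation}
\end{prop}

Our first theorem splits the solution itself, starting from any time $s$.

\begin{thm}\label{thm:point}
There is $C_1=C_1(d,m,L,\alpha)\ge1$ such that the following holds almost surely. If $0\le s<t\le T$ and
\[
\eps:=C_1\bigl(1+(t-s)\bar u_0^{\,m-1}\bigr)N_{s,t}\le1,
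\]
then
\[
P_{t-s}[e^{-\eps}u(s)]\le u(t)\circ\phi_{s,t}\le P_{t-s}[e^{\eps}u(s)]\qquad\text{a.e.\ on }\T^d.
\]
\end{thm}

For the supports, the error does not depend on the data at all.

\begin{thm}\label{thm:supp}
There is $C_2=C_2(d,m,L,\alpha)\ge1$ such that the following holds almost surely. If $0\le s<t\le T$ and $\eps:=C_2N_{s,t}\le1$, then
\begin{equation}\label{incl}
\supp P_{e^{-\eps}(t-s)}u(s)\subset\phi_{s,t}^{-1}\bigl(\supp u(t)\bigr)\subset\supp P_{e^{\eps}(t-s)}u(s).
\end{equation}
Moreover, $\phi_{s,t}(\supp u(s))\subset\supp u(t)$ for all $0\le s<t\le T$.
\end{thm}

We turn to waiting times. The first of the following notions is \cite[Definition 2.3]{SU}, where $O$ is a ball.

\begin{defn}
The \emph{parabolic} and the \emph{deterministic waiting time} of a non-empty open set $O\subset\T^d$ are
\[
T^\phi_w(O)=\inf\Bigl\{t\in(0,T]:\int_{\phi_t(O)}u(t)>0\Bigr\}\wedge T,\qquad
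T^0_w(O)=\inf\Bigl\{t>0:\int_OP_tu_0>0\Bigr\}.
\]
For $g\in L^1_+(\T^d)$ we put
\[
\cM_g(x)=\sup_{r>0}\;r^{-d-\frac2{m-1}}\int_{B_r(x)}g,\qquad \cM(O)=\sup_{x\in O}\cM_{u_0}(x)\in(0,\infty].
\]
\end{defn}

\begin{thm}\label{thm:wait}
Let $O\subset\T^d$ be open and non-empty.
\begin{enumerate}[label=(\roman*)]
\item\label{w1} If $\cM(O)<\infty$, then $T^\phi_w(O)>0$ almost surely. If $\cM(O)=\infty$, then $T^\phi_w(O)=0$ almost surely.
\item\label{w2} There is a random variable $\mathcal K\ge1$, which does not depend on $u_0$ or $O$ and satisfies $\E e^{c\mathcal K}<\infty$, such that almost surely
\[
\mathcal K^{-1}\bigl(\cM(O)^{1-m}\wedge T\bigr)\le T^\phi_w(O)\le\mathcal K\bigl(\cM(O)^{1-m}\wedge T\bigr).
\]
\item\label{w3} Suppose that $\tau:=T^0_w(O)\in(0,T/3]$. Then $|\log(T^\phi_w(O)/\tau)|\le C_2N_{3\tau}$ almost surely on the event $\{C_2N_{3\tau}\le1\}$, and
\[
\P\Bigl(\Bigl|\log\frac{T^\phi_w(O)}{\tau}\Bigr|>\lambda\sqrt\tau\Bigr)\le Ce^{-c\lambda^2},\qquad 0<\lambda\le\tau^{-1/2}.
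\]
\end{enumerate}
\end{thm}

Let us compare this with \cite{SU}, where $O=B_{R_0}(x_0)$ is a ball of radius $R_0<L$ on which $u_0$ vanishes. The sufficient condition of \cite[Theorem 2.5]{SU} is
\begin{equation}\label{SUcond}
\int_{B_{R_0+r}(x_0)\setminus B_{R_0}(x_0)}u_0^2\le Cf(r)\,r^{d+\frac4{m-1}}\qquad\text{for small }r,
\end{equation}
with a correction factor $f$ such as a sufficiently negative power of $\log(1/r)$. By the Cauchy--Schwarz inequality, \eqref{SUcond} with $f\equiv1$ already implies $\cM(O)<\infty$. The hypothesis of \cite[Theorem 2.7]{SU}, which rules out a waiting time, requires
\[
r^{-4-d-\frac2{m-1}}\int\bigl(r^2-|x-y|^2\bigr)_+^2\,u_0(x)\,\d x
\]
to be unbounded over certain pairs $(y,r)$ with $y\in O$. This expression is at most $\cM_{u_0}(y)$. Hence \ref{w1} contains both criteria. Finite speed of propagation corresponds to the case $\overline O\cap\supp u_0=\emptyset$, in which $\cM(O)$ is always finite.

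\begin{col}\label{col:power}
Let $O\subset\T^d$ be open and non-empty.
\begin{enumerate}[label=(\roman*)]
\item If $u_0\le a\dist(\cdot,O)^{\frac2{m-1}}$ a.e.\ in a neighborhood of $\overline O$ for some $a<\infty$, then $T^\phi_w(O)>0$ almost surely.
\item If $\cM_{u_0}(\tilde x)=\infty$ for some $\tilde x\in\overline O$, then $T^\phi_w(O)=0$ almost surely.
\end{enumerate}
\end{col}

In particular, let $d=1$ and $u_0(x)=x_+^\sigma$ near $0$. A short interval $(-\delta,0)$ then has a positive parabolic waiting time if and only if $\sigma\ge2/(m-1)$.

Finally, the rates above are attained.

\begin{prop}\label{prop:opt}
For all $d$, $m$ and $L$ there are a smooth noise satisfying \eqref{A3} and a continuous $u_0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, if \eqref{incl} holds with $s=0$ and some $\eps=\eps(t)\ge0$ for all small $t$, then
\[
\limsup_{t\downarrow0}\frac{\eps(t)}{\sqrt{t\log\log(1/t)}}\ge(m+1)\sqrt{2/3}.
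\]
\item There are open sets $O_\tau$ with $T^0_w(O_\tau)=\tau$ such that $\tau^{-1/2}\log(T^\phi_w(O_\tau)/\tau)$ converges in law, as $\tau\downarrow0$, to a centered Gaussian of variance $(m+1)^2/3$.
\end{enumerate}
\end{prop}

Pointwise bounds as in Theorem~\ref{thm:point} imply inclusions of the form \eqref{incl}, so the rate in that theorem is optimal too. We make no such claim about \eqref{A3}. Well-posedness holds for rougher noise \cite{FG}, and we do not know whether Theorem~\ref{thm:wait} extends to it.

\section{Preliminaries on the stochastic flow and the transformed equation}\label{S:flow}

The It\^o form of \eqref{flow} is
\begin{equation}\label{ito}
\d\phi_t=\tfrac12\Psi_2(\phi_t)\,\d t+\sum_{k=1}^\infty\psi_k(\phi_t)\,\d\beta_k.
\end{equation}
The next statement is contained in \cite[Lemma 3.2]{SU}, which is based on \cite{Kun,ASV}.

\begin{lemma}\label{lem:flow}
Almost surely, every $\phi_t$ is a $C^2$-diffeomorphism of $\T^d$. For each $\alpha'<\alpha$, the periodic functions $\phi_t-\id$ and $\phi_t^{-1}-\id$ depend continuously on $t\in[0,T]$ in $C^{2+\alpha'}(\T^d;\R^d)$.
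\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:N}]
Let $\alpha'=3\alpha/4$ and $q>4d/\alpha$. The space $X=W^{2+\alpha',q}(\T^d;\R^d)$ embeds into $C^{2+\gamma}$. By Lemma~\ref{lem:flow}, $\xi=\phi-\id$ is a continuous adapted $X$-valued process. For $a\in\N$ let
\[
\rho_a=\inf\{t:\|\xi_t\|_X\ge a\}\wedge T,\qquad \xi^a_t=\xi_{t\wedge\rho_a}.
\]
Up to time $\rho_a$, $\xi$ is bounded in $C^2$. Hence $(D^i\psi)\circ\phi$ and $(D^i\Psi_2)\circ\phi$ are bounded in $C^\alpha$ for $i\le2$. Since $C^\alpha$-functions are multipliers of $W^{\alpha',q}$, the chain rule gives
\[
\|\psi\circ\phi_t\|_{W^{2+\alpha',q}(\T^d;\ell^2)}+\|\Psi_2\circ\phi_t\|_X\le C_a,\qquad t\le\rho_a.
\]
The space $X$ is isomorphic to a closed subspace of an $L^q$-space. It is therefore $2$-smooth up to renorming, and the first norm above bounds the radonifying norm of the stochastic integrand in \eqref{ito}. In such spaces, the Burkholder--Davis--Gundy inequality in $L^k(\Omega)$, $k>2$, holds with constant $C\sqrt k$ by \cite{Sei}. Thus
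\[
\|\xi^a_r-\xi^a_{r'}\|_{L^k(\Omega;X)}\le C_a\sqrt{k|r-r'|}.
\]
Fix $k_0>2$ with $k_0(\frac12-\theta)>1$. The Garsia--Rodemich--Rumsey inequality \cite{GRR} bounds the H\"older seminorm by
\[
[\xi^a]_{C^\theta([0,t];X)}^{k_0}\le C\int_0^t\int_0^t\frac{\|\xi^a_r-\xi^a_{r'}\|_X^{k_0}}{|r-r'|^{2+\theta k_0}}\,\d r\,\d r',
\]
with $C$ independent of $t$. By Minkowski's inequality, $N^a_t:=t^\theta[\xi^a]_{C^\theta([0,t];X)}$ satisfies $\|N^a_t\|_{L^k(\Omega)}\le C_a\sqrt{kt}$ for all $k\ge k_0$. For $a=1$, optimizing Markov's inequality over $k$ yields $\P(N^1_t\ge\lambda)\le Ce^{-c\lambda^2/t}$ for all $\lambda>0$. If $N^1_t<1$, then $\rho_1\ge t$ and so $N_t\le CN^1_t$. This proves \eqref{tail}.

The first claim in \eqref{LIL} follows from \eqref{tail} by the Borel--Cantelli lemma along $t=2^{-j}$, because $N_t$ is non-decreasing. For the second, note that almost surely $\rho_a=T$ for large $a$, so that $\xi\in C^\theta([0,T];C^{2+\gamma})$. Now use $\phi_{s,r}-\phi_{s,r'}=(\xi_r-\xi_{r'})\circ\phi_s^{-1}$ and the bound on $\phi_s^{-1}-\id$ from Lemma~\ref{lem:flow}.
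\end{proof}

We use the following facts about kinetic solutions. Parts (i) and (ii) are taken from \cite[Theorem 1.1]{FG}; part (ii) is the energy estimate of \cite[Proposition 5.7]{FG} for the exponent $m+1$. Part (iii) is \cite[Lemmas 3.4 and 4.2]{SU}.

\begin{lemma}\label{lem:kinetic}
For $u_0\in L^2_+(\T^d)$ there is a unique kinetic solution $u$ to \eqref{spme}, and it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $u\in C([0,T];L^1_+(\T^d))$ and $u$ conserves mass. Any two solutions almost surely satisfy $\sup_t\|u(t)-\tilde u(t)\|_{L^1}\le\|u_0-\tilde u_0\|_{L^1}$.
\item If $u_0$ is bounded, then $u^m\in L^2(0,T;H^1(\T^d))$ almost surely.
\item Let $\eta_0\in C^2(\T^d)$ and $\eta(t)=\eta_0\circ\phi_t^{-1}$. Almost surely, for all $t\in[0,T]$,
\begin{equation}\label{mass}
\tint\eta(t)u(t)=\tint\eta_0u_0+\int_0^t\tint u^m\Delta\eta.
\end{equation}
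\end{enumerate}
\end{lemma}

Given $0\le s<t\le T$, we set $\tau=t-s$ and, for $r\in[0,\tau]$,
\begin{equation}\label{defv}
J_r=\det D\phi_{s,s+r},\quad A_r=J_r(D\phi_{s,s+r})^{-1}(D\phi_{s,s+r})^{-\top},\quad w(r)=u(s+r)\circ\phi_{s,s+r},\quad v=Jw.
\end{equation}
Both $J$ and $A$ belong to $C([0,\tau];C^1)$. Moreover, $J$ is positive and $A$ is symmetric and positive definite.

\begin{lemma}\label{lem:weak}
Let $u_0$ be bounded. Almost surely, for all $s<t$, we have $v\in C([0,\tau];L^1)$, $w^m\in L^2(0,\tau;H^1)$ and
\begin{equation}\label{weak}
\tint\bigl(v(r)-v(r')\bigr)\varphi=-\int_{r'}^r\tint A\nabla(w^m)\cdot\nabla\varphi
\end{equation}
for all $0\le r'\le r\le\tau$ and $\varphi\in H^1(\T^d)\cap L^\infty(\T^d)$.
\end{lemma}

\begin{proof}
The regularity follows from Lemmas~\ref{lem:flow} and~\ref{lem:kinetic}. Both sides of \eqref{mass} are continuous in $\eta_0\in C^2(\T^d)$. By separability, \eqref{mass} holds for all $\eta_0$ outside a single null set. For $\varphi\in C^2(\T^d)$ choose $\eta_0=\varphi\circ\phi_s$, so that $\eta(s+r)=\varphi\circ\phi_{s,s+r}^{-1}$. Integrating by parts in \eqref{mass} and changing variables gives \eqref{weak}. General $\varphi$ are obtained by mollification.
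\end{proof}

\section{Inequalities for the deterministic equation}\label{S:det}

We recall some standard facts; see \cite{Vaz}. The semigroup $P_t$ on $L^1_+(\T^d)$ is strongly continuous and contractive, and it preserves order and mass. The function $P_tg$ is continuous for $t>0$. If $g$ is smooth and positive, then so is $(t,x)\mapsto P_tg(x)$ on $[0,\infty)\times\T^d$. Finally,
\begin{equation}\label{scale}
P_t[e^\mu g]=e^\mu P_{e^{n\mu}t}\,g,\qquad\mu\in\R.
\end{equation}
In particular, $\supp P_tg$ is non-decreasing in $t>0$. Letting $t\downarrow0$ shows that it contains $\supp g$.

For smooth positive $g$ we write
\[
U(t)=P_tg,\qquad p=\frac mnU^n,\qquad G=\frac{|\nabla p|^2}p,\qquad h=\frac{\partial_tp}p,\qquad Z=h+\frac1t.
\]
The pressure $p$ solves $\partial_tp=np\Delta p+|\nabla p|^2$, that is, $h=n\Delta p+G$.

\begin{thm}\label{thm:matrix}
If $g$ is smooth and positive, then on $(0,\infty)\times\T^d$
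\begin{equation}\label{matrix}
Z\ge G+\frac\kappa t\qquad\text{and}\qquad D^2p\ge-\frac{Z}{2\kappa}\,I.
\end{equation}
\end{thm}

The first inequality is the Aronson--B\'enilan estimate \cite{AB}, and the second is \eqref{matrixintro}.

\begin{proof}
Subscripts on $p$ denote spatial derivatives. Let $\cL=\partial_t-np\Delta-2m\nabla p\cdot\nabla$. Differentiating the pressure equation twice in space gives
\begin{equation}\label{Lp}
\cL p_{ij}=n\bigl(p_i\Delta p_j+p_j\Delta p_i-2\nabla p\cdot\nabla p_{ij}\bigr)+np_{ij}\Delta p+2\sum_kp_{ik}p_{jk}.
\end{equation}
Differentiating it in time and inserting $\partial_tp=ph$ gives
\[
p\,\partial_th+ph^2=np\Delta(ph)+nph\Delta p+2\nabla p\cdot\nabla(ph)=p\bigl(np\Delta h+2m\nabla p\cdot\nabla h+2h^2\bigr).
\]
Hence $\cL h=h^2$, and so
\begin{equation}\label{LZ}
\cL Z=Z\Bigl(h-\frac1t\Bigr).
\end{equation}
The trace of \eqref{Lp} is $\cL\Delta p=n(\Delta p)^2+2|D^2p|^2\ge(n+\frac2d)(\Delta p)^2$. The maximum principle yields
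\begin{equation}\label{AB}
\Delta p\ge-\frac{d}{(nd+2)t},
\end{equation}
which is the first inequality in \eqref{matrix}. In particular, $Z>0$.

Now fix $\Lambda>1/(2\kappa)$. It suffices to show that $M=D^2p+\Lambda ZI$ is positive definite for all $t>0$. This is true for small $t$. If it fails later, there are a first time $t_0>0$, a point $x_0$ and a unit vector $e$ such that $M(t_0,x_0)e=0$, while $M\ge0$ for $t\le t_0$. We rotate the coordinates near $x_0$ so that $e=e_1$. From here on, all quantities are evaluated at $(t_0,x_0)$ unless arguments are displayed. We have $p_{11}=-\Lambda Z$ and $p_{1k}=0$ for $k\ne1$.

\emph{Extension of the null vector.} Define the constant vectors
\[
b_k=\frac{p_1e_k-\delta_{1k}\nabla p}{2p},\qquad k=1,\dots,d,
\]
which are orthogonal to $e_1$. For $x$ near $x_0$ put
\[
\zeta(x)=e_1+\sum_k(x-x_0)_k\,b_k,\qquad F(t,x)=\zeta(x)\cdot M(t,x)\zeta(x).
\]
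The function $F$ is non-negative for $t\le t_0$ and vanishes at $(t_0,x_0)$. Thus $\cL F\le0$ at this point. Since $Me_1=0$, this reads
\begin{equation}\label{LF}
0\ge\cL p_{11}+\Lambda\cL Z-4np\sum_kb_k\cdot(\partial_kM)e_1-2np\sum_kb_k\cdot Mb_k.
\end{equation}

\emph{Cancellation of the third derivatives.} As $b_k\perp e_1$, the term $\Lambda ZI$ does not contribute to the first sum. Therefore
\[
4np\sum_kb_k\cdot(\partial_kM)e_1=4np\sum_{j,k}(b_k)_j\,p_{1jk}=2n\bigl(p_1\Delta p_1-\nabla p\cdot\nabla p_{11}\bigr).
\]
This is exactly the third-order part of $\cL p_{11}$ in \eqref{Lp}. For the second sum we use $Me_1=0$ and $M\ge0$. They give $\nabla p\cdot M\nabla p\le(|\nabla p|^2-p_1^2)\tr M$, and hence
\[
2np\sum_kb_k\cdot Mb_k=\frac n{2p}\bigl(p_1^2\tr M+\nabla p\cdot M\nabla p\bigr)\le\frac n2\,G\,(\Delta p+d\Lambda Z).
\]

\emph{Conclusion.} We insert these two relations, \eqref{Lp}, \eqref{LZ} and $n\Delta p=h-G$ into \eqref{LF}:
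\begin{align*}
0&\ge-\Lambda Z(h-G)+2\Lambda^2Z^2+\Lambda Z\Bigl(h-\frac1{t_0}\Bigr)-\frac G2(h-G)-\frac{nd}2\Lambda GZ\\
&\ge Z\Bigl(2\Lambda^2Z+\Lambda G-\frac\Lambda{t_0}-\frac G2-\frac{nd}2\Lambda G\Bigr),
\end{align*}
where we used $h-G\le Z$. By the first inequality in \eqref{matrix}, $1/t_0\le(Z-G)/\kappa$. Since $1/\kappa=1+nd/2$, we arrive at
\[
0\ge\Lambda\Bigl(2\Lambda-\frac1\kappa\Bigr)Z+\Bigl(2\Lambda-\frac12\Bigr)G.
\]
The right-hand side is positive, which is a contradiction.
\end{proof}

\begin{col}\label{col:Y}
Let $g$ be smooth and positive, $f=U^m$ and $Y=U+nt\,\partial_tU$. Then $Y\ge\kappa U$ and
\begin{equation}\label{Ybound}
|D^2f|+|\nabla f|+f+\frac Ut\le C\bigl(1+t\bar g^{\,n}\bigr)\frac Yt.
\end{equation}
Moreover, for all $g\in L^1_+(\T^d)$ and $a\ge0$,
\begin{equation}\label{gain}
P_t[e^ag]\ge e^{\kappa a}P_tg.
\end{equation}
\end{col}

\begin{proof}
We have $Y=tZU\ge\kappa U$. From $\nabla f=U\nabla p$ and \eqref{matrix} we get
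\[
D^2f=U\Bigl(D^2p+\frac{\nabla p\otimes\nabla p}{np}\Bigr)\ge-\frac{Y}{2\kappa t}\,I.
\]
On the other hand, $\tr D^2f=\partial_tU\le Y/(nt)$. Together these give $|D^2f|\le CY/t$. Next, $G\le Z$ and $Z\ge\kappa/t$ imply
\[
|\nabla f|\le U\sqrt{pZ}\le\sqrt{\frac{tp}\kappa}\,\frac Yt,\qquad f=\frac nm\,pU\le\frac{tp}\kappa\,\frac Yt.
\]
For \eqref{Ybound} it remains to show that $tp\le C(1+t\bar g^{\,n})$. By \eqref{AB}, the function $p(t,x)+\kappa|x-x_0|^2/(4t)$ is subharmonic in $x$ for each $x_0$. The mean value inequality on $B_L(x_0)$ gives
\[
\max p(t)\le C\tint p(t)+\frac Ct.
\]
If $n\le1$, the integral is at most $C\bar g^{\,n}$ by Jensen's inequality. If $n>1$, it is at most $C(\max p(t))^{1-1/n}\bar g$, and Young's inequality applies.

Finally, let $U^\mu(t)=P_t[e^\mu g]$. By \eqref{scale},
\begin{equation}\label{dmu}
\partial_\mu U^\mu=U^\mu+nt\,\partial_tU^\mu=:Y^\mu\ge\kappa U^\mu.
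\end{equation}
Integration in $\mu$ proves \eqref{gain} for smooth positive $g$. The general case follows by $L^1$-approximation.
\end{proof}

The last lemma of this section is the classical waiting time criterion; see also \cite{Ali}.

\begin{lemma}\label{lem:det}
There is $\Gamma_0=\Gamma_0(d,m)\ge1$ such that for all $g\in L^1_+(\T^d)$, $t>0$ and $x\in\T^d$,
\[
t\,\cM_g(x)^n<\Gamma_0^{-1}\ \Longrightarrow\ P_tg(x)=0,\qquad\quad t\,\cM_g(x)^n>\Gamma_0\ \Longrightarrow\ P_tg(x)>0.
\]
Consequently, there is $\Gamma_1=\Gamma_1(d,m,L)$ such that $P_tg>0$ on $\T^d$ whenever $t\bar g^{\,n}\ge\Gamma_1$.
\end{lemma}

\begin{proof}
The periodic extension of $P_tg$ is the solution to the Cauchy problem on $\R^d$. Two estimates are known for it, with constants depending only on $d$ and $m$. Let $\|g\|_r=\sup_{R\ge r}R^{-d-2/n}\int_{B_R(x)}g\le\cM_g(x)$. B\'enilan, Crandall and Pierre \cite{BCP} show that
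\[
\sup_{B_r(x)}P_tg\le Cr^{2/n}\,t^{-d\kappa/2}\,\|g\|_r^{\kappa}\qquad\text{if }t\|g\|_r^n<c.
\]
This is stated there for $r\ge1$ and holds for all $r>0$ by scaling. Letting $r\downarrow0$ gives the first implication. Aronson and Caffarelli \cite{AC} show that
\[
\int_{B_r(x)}g\le C\bigl(r^{d+2/n}\,t^{-1/n}+t^{d/2}(P_tg(x))^{1/\kappa}\bigr),\qquad r>0,
\]
which gives the second. For the last claim, the choice $r=\sqrt d\,L$ shows that $\cM_g(x)\ge c\bar g$.
\end{proof}

\section{The proofs of Theorems \ref{thm:point} and \ref{thm:supp}}\label{S:split}

We need two auxiliary results, which are proved in the appendices. The first will be applied to $\log J$.

\begin{lemma}\label{lem:dec}
Let $\ell\colon[0,\tau]\to C^{1+\gamma}(\T^d)$ satisfy $\ell_0=0$ and $\|\ell_r-\ell_{r'}\|_{C^{1+\gamma}}\le\nu(|r-r'|/\tau)^\theta$. Then $\ell=R+S$ with $R\in C^1((0,\tau];C(\T^d))$, $S\in C([0,\tau];C^2(\T^d))$ and
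\[
\|R_r\|_{L^\infty}+r\|\partial_rR_r\|_{L^\infty}+\|S_r\|_{C^2}\le C\nu(r/\tau)^\theta,\qquad r\in(0,\tau].
\]
\end{lemma}

The second is a comparison principle with positive classical barriers.

\begin{lemma}\label{lem:comp}
Let $v,J,A$ be as in Lemma~\ref{lem:weak}. Let $\hat w\in C([0,\tau];C^2(\T^d))$ be positive, and suppose that $\hat v=J\hat w$ belongs to $W^{1,1}(0,\tau;C(\T^d))$. If
\[
\pm\bigl(\partial_r\hat v-\diver(A\nabla(\hat w^m))\bigr)\ge0
\]
for one choice of sign, then for the same sign
\[
\tint\bigl(\pm(v(\tau)-\hat v(\tau))\bigr)_+\le\tint\bigl(\pm(v(0)-\hat v(0))\bigr)_+.
\]
\end{lemma}

Both theorems will follow from the next proposition.

\begin{prop}\label{prop:barrier}
There is $C_1\ge1$ such that the following holds almost surely. Let $0\le s<t\le T$ and $\tau=t-s$. Let $g\in L^1_+(\T^d)$ satisfy $\bar g>0$ and $\eps:=C_1(1+\tau\bar g^{\,n})N_{s,t}\le1$. Then
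\[
u(s)\le g\ \Longrightarrow\ u(t)\circ\phi_{s,t}\le P_\tau[e^\eps g],\qquad\quad u(s)\ge g\ \Longrightarrow\ u(t)\circ\phi_{s,t}\ge P_\tau[e^{-\eps}g].
\]
\end{prop}

\begin{proof}
Fix a sample for which Lemma~\ref{lem:weak} holds for each of the solutions $u^k$ started from $u_0\wedge k$, and for which $u^k\to u$ in $C([0,T];L^1)$. The rest of the argument is deterministic. We use the notation \eqref{defv} and write
\[
\nu=N_{s,t},\qquad\nu_r=\nu\,(r/\tau)^\theta.
\]

\emph{The coefficients.} If $C_1$ is large, then $\nu$ is small and $|D\phi_{s,s+r}-I|\le\frac12$. On this set of matrices, $A$ and $\log J$ are smooth functions of $D\phi_{s,s+r}$. Hence $\|A_r-I\|_{C^1}\le C\nu_r$, and $\log J$ satisfies the assumption of Lemma~\ref{lem:dec} with $C\nu$ in place of $\nu$. Let $\log J=R+S$ be the resulting decomposition. For $f\in C^2(\T^d)$,
\begin{multline*}
e^{-R}\diver\bigl(A\nabla(e^{-mS}f)\bigr)=e^{-R-mS}\Bigl(A:D^2f+(\diver A-2mA\nabla S)\cdot\nabla f\\
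+\bigl(m^2\nabla S\cdot A\nabla S-m\diver(A\nabla S)\bigr)f\Bigr).
\end{multline*}
Therefore, at time $r$,
\begin{equation}\label{operator}
\bigl|e^{-R}\diver\bigl(A\nabla(e^{-mS}f)\bigr)-\Delta f\bigr|\le C\nu_r\bigl(|D^2f|+|\nabla f|+|f|\bigr).
\end{equation}

\emph{The barriers.} Assume first that $g$ is smooth and positive. Let $K>0$ satisfy $K\nu\le1$; its value is chosen below. With $U^\mu$ and $Y^\mu$ as in \eqref{dmu}, define
\[
\mu(r)=\pm K\nu_r,\qquad\hat v(r)=e^{R_r}U^{\mu(r)}(r),\qquad\hat w(r)=e^{-S_r}U^{\mu(r)}(r).
\]
Then $\hat v=J\hat w$ and $\hat v(0)=g$. The regularity required in Lemma~\ref{lem:comp} holds because $|\mu'|$ and $\|\partial_rR\|_{L^\infty}$ are $O(r^{\theta-1})$. Put $f=(U^\mu)^m$. By \eqref{dmu} and the equation for $U^\mu$,
\[
e^{-R}\bigl(\partial_r\hat v-\diver(A\nabla(\hat w^m))\bigr)=\mu'Y^\mu+\mathcal E,\qquad
\mathcal E=U^\mu\partial_rR+\Delta f-e^{-R}\diver\bigl(A\nabla(e^{-mS}f)\bigr).
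\]
We apply \eqref{Ybound} to the solution $U^\mu$, whose mean is $e^\mu\bar g\le e\bar g$. Together with \eqref{operator} and Lemma~\ref{lem:dec}, this gives
\[
|\mathcal E|\le C\nu_r\Bigl(\frac{U^\mu}r+|D^2f|+|\nabla f|+f\Bigr)\le C_*\bigl(1+\tau\bar g^{\,n}\bigr)\frac{\nu_r}r\,Y^\mu,
\]
where $C_*$ does not depend on $K$. Since $\mu'=\pm K\theta\nu_r/r$, we choose
\[
K=\theta^{-1}C_*\bigl(1+\tau\bar g^{\,n}\bigr).
\]
Then $K\nu\le1$ if $C_1\ge C_*/\theta$, and $\pm(\mu'Y^\mu+\mathcal E)\ge0$.

\emph{Comparison.} We apply Lemma~\ref{lem:comp} to the solutions $u^k$ and let $k\to\infty$. This yields
\begin{equation}\label{L1comp}
\tint\Bigl(\pm\bigl(v(\tau)-e^{R_\tau}P_\tau[e^{\pm K\nu}g]\bigr)\Bigr)_+\le\tint\bigl(\pm(u(s)-g)\bigr)_+.
\end{equation}
The constant $K$ depends on $g$ only through its mean. Approximating in $L^1$ by smooth positive functions with the same mean, we obtain \eqref{L1comp} for general $g$.

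If $u(s)\le g$, then \eqref{L1comp} and \eqref{gain} give
\[
w(\tau)\le e^{-S_\tau}P_\tau[e^{K\nu}g]\le e^{C\nu}P_\tau[e^{K\nu}g]\le P_\tau[e^{(K+C/\kappa)\nu}g].
\]
If $u(s)\ge g$, they give $w(\tau)\ge e^{-C\nu}P_\tau[e^{-K\nu}g]\ge P_\tau[e^{-(K+C/\kappa)\nu}g]$. For large $C_1$ we have $(K+C/\kappa)\nu\le\eps$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Take $g=u(s)$ in Proposition~\ref{prop:barrier}. By conservation of mass, $\bar g=\bar u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
Let $C_2=mC_1(1+e^n\Gamma_1)$, with $\Gamma_1$ from Lemma~\ref{lem:det}, and let $\tau=t-s$. Put $g=\lambda u(s)$, where $\lambda\in(0,1]$ is maximal subject to $\tau\bar g^{\,n}\le e^n\Gamma_1$. Then
\[
\eps':=C_1(1+\tau\bar g^{\,n})N_{s,t}\le\eps/m\le1.
\]
If $\lambda=1$, both conclusions of Proposition~\ref{prop:barrier} hold with $\eps'$. By \eqref{scale}, the set $\phi_{s,t}^{-1}(\supp u(t))$ lies between the supports of $P_{e^{\mp n\eps'}\tau}u(s)$. Since $n\eps'\le\eps$, we obtain \eqref{incl}.

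If $\lambda<1$, then $\tau(e^{-1}\bar g)^n=\Gamma_1$. Proposition~\ref{prop:barrier} and Lemma~\ref{lem:det} give $u(t)\circ\phi_{s,t}\ge P_\tau[e^{-1}g]>0$, and also $P_{e^\eps\tau}u(s)>0$. Thus the last two sets in \eqref{incl} equal $\T^d$, and \eqref{incl} holds again.

By \eqref{LIL}, there is a random $\delta>0$ such that $C_2N_{s,t}\le1$ whenever $t-s\le\delta$. For such times, \eqref{incl} implies $\phi_{s,t}(\supp u(s))\subset\supp u(t)$. For arbitrary $s<t$, subdivide $[s,t]$ and compose these inclusions.
\end{proof}

\section{Proofs of Theorem \ref{thm:wait}, Corollary \ref{col:power} and Proposition \ref{prop:opt}}\label{S:wait}

\begin{proof}[Proof of Theorem~\ref{thm:wait}]
Let $\tau=T^0_w(O)$. Since $P_tu_0$ is continuous for $t>0$, Lemma~\ref{lem:det} gives
\begin{equation}\label{dettime}
\Gamma_0^{-1}\cM(O)^{-n}\le\tau\le\Gamma_0\,\cM(O)^{-n}.
\end{equation}
The set $O$ meets $\supp P_tu_0$ for $t>\tau$, and it does not for $0<t<\tau$. Likewise, $\int_{\phi_t(O)}u(t)>0$ if and only if $O$ meets $\phi_t^{-1}(\supp u(t))$. Hence \eqref{incl} implies, whenever $C_2N_t\le\eps\le1$,
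\begin{equation}\label{dicho}
\int_{\phi_t(O)}u(t)=0\quad\text{if }t<e^{-\eps}\tau,\qquad\quad\int_{\phi_t(O)}u(t)>0\quad\text{if }t>e^{\eps}\tau.
\end{equation}

\emph{Ad \ref{w2}.} Let $\sigma=\sup\{t\in(0,T]:C_2N_t\le1\}$. By Proposition~\ref{prop:N}, $\sigma>0$ almost surely and $\P(\sigma<t)\le Ce^{-c/t}$ for $t\le T$. For $t<\sigma$ we may use \eqref{dicho} with $\eps=1$. This shows first that $T^\phi_w(O)\ge\sigma\wedge(\tau/e)$. It shows next that $T^\phi_w(O)\le e\tau$ if $e\tau<\sigma$. If instead $e\tau\ge\sigma$, then $T^\phi_w(O)\le T\le eT\tau/\sigma$. In all cases,
\[
\frac{\sigma}{eT}\,(\tau\wedge T)\le T^\phi_w(O)\le\frac{eT}{\sigma}\,(\tau\wedge T).
\]
In view of \eqref{dettime}, we may take $\mathcal K=e\Gamma_0T/\sigma$, which has an exponential tail.

\emph{Ad \ref{w1}.} This follows from \ref{w2}.

\emph{Ad \ref{w3}.} If $\eps:=C_2N_{3\tau}\le1$, then \eqref{dicho} holds with this $\eps$ for all $t\le3\tau$. Since $e^\eps\tau<3\tau\le T$, we obtain $e^{-\eps}\tau\le T^\phi_w(O)\le e^\eps\tau$. For $\lambda\sqrt\tau\le1$, the event in \ref{w3} is thus contained, up to a null set, in $\{C_2N_{3\tau}>\lambda\sqrt\tau\}$. Now apply \eqref{tail}.
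\end{proof}

\begin{proof}[Proof of Corollary~\ref{col:power}]
In case (i) there is $r_0>0$ such that $\int_{B_r(x)}u_0\le Ca\,r^{d+2/n}$ for all $x\in O$ and $r\le r_0$. For $r\ge r_0$, periodicity bounds this integral by $C(r_0)\bar u_0r^d$. Hence $\cM(O)<\infty$.

In case (ii), every ball $B_r(\tilde x)$ is contained in $B_{2r}(x)$ for some $x\in O$. Hence $\cM(O)\ge2^{-d-2/n}\cM_{u_0}(\tilde x)=\infty$. In both cases we conclude by Theorem~\ref{thm:wait}\,\ref{w1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $\psi_1$ be a smooth periodic function of $x_1$ which equals $x_1$ for $|x_1|\le L/2$, and let $\psi_k=0$ for $k\ge2$. Denote by $b$ the first component of $\beta_1$. Let $\mathcal B(t,x_1)$ be the one-dimensional Barenblatt solution supported in $\{|x_1|\le\frac L8t^{1/(m+1)}\}$, and set $u_0(x)=\mathcal B(1,x_1)$ on $[-L,L]^d$. For $t\le1$ we have $P_tu_0=\mathcal B(1+t,x_1)$. The supports of these functions increase strictly and are contained in $\{|x_1|<L/4\}$.

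By uniqueness and translation invariance, both $u(t)$ and $\phi_t-\id$ depend only on $x_1$. We use \eqref{defv} with $s=0$. Then $v$ depends only on $x_1$, and $J=\partial_1\phi^1$ and $A_{11}=1/J$, where $\phi^1$ is the first component of $\phi$. Almost surely, for all small $t$, we have $\phi^1_t(x)=e^{b_t}x_1$ on $\{|x_1|\le L/4\}$. By Theorem~\ref{thm:supp}, this strip also contains $\supp v(t)$ for small $t$. Testing \eqref{weak} with functions of $x_1$, we find that
\[
\partial_tv=e^{-(m+1)b_t}\,\partial_1^2(v^m)
\]
in the weak sense for small times, with $v^m\in L^2_tH^1_x$. Weak solutions of this class are unique \cite{Vaz}. After a change of time we thus obtain, for small $t$,
\[
v(t)=P_{\Theta(t)}u_0,\qquad\Theta(t)=\int_0^te^{-(m+1)b_r}\,\d r.
\]
Since $b_t=O(t^{2/5})$ almost surely,
\begin{equation}\label{Theta}
\log\frac{\Theta(t)}t=-\frac{m+1}t\int_0^tb_r\,\d r+O(t^{4/5}).
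\end{equation}

The supports increase strictly, so \eqref{incl} with $s=0$ forces $\eps\ge|\log(\Theta(t)/t)|$. Part (i) now follows from \eqref{Theta} and the law of the iterated logarithm for integrated Brownian motion \cite{Lac},
\[
\limsup_{t\downarrow0}\frac{\bigl|\int_0^tb_r\,\d r\bigr|}{\sqrt{t^3\log\log(1/t)}}=\sqrt{2/3}\qquad\text{almost surely.}
\]

For (ii), let $O_\tau=\T^d\setminus\supp P_\tau u_0$ with $\tau<1$. Then $T^0_w(O_\tau)=\tau$, and almost surely $T^\phi_w(O_\tau)=\Theta^{-1}(\tau)$ for small $\tau$. By \eqref{Theta} we have $\Theta^{-1}(\tau)=\tau+O(\tau^{7/5})$. Inserting this into \eqref{Theta} gives
\[
\log\frac{\Theta^{-1}(\tau)}\tau=\frac{m+1}\tau\int_0^\tau b_r\,\d r+O(\tau^{4/5}).
\]
The claim follows because $\tau^{-3/2}\int_0^\tau b_r\,\d r$ is a centered Gaussian of variance $1/3$.
\end{proof}

\appendix

\section{A decomposition of space-time H\"older functions}

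\begin{proof}[Proof of Lemma~\ref{lem:dec}]
We average each dyadic frequency block over its parabolic time scale. Let $\varrho$ be a smooth, even, compactly supported probability density on $\R^d$, and let $\varrho_j=2^{jd}\varrho(2^j\cdot)$. Put $Q_0f=\varrho_0*f$ and $Q_jf=(\varrho_j-\varrho_{j-1})*f$ for $j\ge1$. The kernels with $j\ge1$ annihilate affine functions. Taylor's formula therefore gives
\[
\|Q_jf\|_{L^\infty}\le C2^{-j(1+\gamma)}\|f\|_{C^{1+\gamma}},\qquad\|Q_jf\|_{C^2}\le C2^{j(1-\gamma)}\|f\|_{C^{1+\gamma}},\qquad j\ge0,
\]
and $f=\sum_{j\ge0}Q_jf$. With $h_j=4^{-j}$ and $r>0$, define
\[
R^j_r=\frac1{h_jr}\int_{(1-h_j)r}^rQ_j\ell_{r'}\,\d r',\qquad R_r=\sum_{j\ge1}R^j_r,\qquad S_r=Q_0\ell_r+\sum_{j\ge1}\bigl(Q_j\ell_r-R^j_r\bigr),
\]
and set $R_0=S_0=0$. Write $\nu_r=\nu(r/\tau)^\theta$. We have $\|\ell_{r'}\|_{C^{1+\gamma}}\le\nu_r$ for $r'\le r$, and so $\|R_r\|_{L^\infty}+\|Q_0\ell_r\|_{C^2}\le C\nu_r$. On the interval $[(1-h_j)r,r]$, the oscillation of $\ell$ in $C^{1+\gamma}$ is at most $h_j^\theta\nu_r$. Moreover,
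\[
r\,\partial_rR^j_r=h_j^{-1}Q_j\bigl(\ell_r-\ell_{(1-h_j)r}\bigr)+\bigl(Q_j\ell_{(1-h_j)r}-R^j_r\bigr).
\]
It follows that
\[
r\|\partial_rR^j_r\|_{L^\infty}+\|Q_j\ell_r-R^j_r\|_{C^2}\le C2^{j(1-\gamma-2\theta)}\nu_r=C2^{-j\alpha/4}\nu_r.
\]
Summation over $j$ gives the estimate. The locally uniform convergence of the series gives the stated regularity.
\end{proof}

\section{Comparison with positive barriers}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
We use the convexity argument of Alt and Luckhaus \cite{AL}. Constants in this proof may depend on $J$, $A$, $\hat w$ and $\tau$. Put
\[
z=\pm(v-\hat v),\qquad F=\pm A\nabla(w^m-\hat w^m)\in L^2((0,\tau)\times\T^d;\R^d).
\]
By \eqref{weak} and the assumption on $\hat v$,
\begin{equation}\label{zineq}
\tint\bigl(z(r)-z(r')\bigr)\varphi\le-\int_{r'}^r\tint F\cdot\nabla\varphi
\end{equation}
for $r'\le r$ and all non-negative $\varphi\in H^1\cap L^\infty$.

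For $0<\delta<\frac12\min\hat v$, let $\Phi$ be the convex function with $\Phi(0)=0$ and $\Phi'(y)=(y_+/\delta)\wedge1$. If $k$ is large, then $\Phi'(z)$ does not change when $w$ is replaced by $(w\vee k^{-1})\wedge k$. This truncation is a Lipschitz function of $w^m$. Hence $\Phi'(z)\in L^2(0,\tau;H^1)$. Convexity and \eqref{zineq} with $\varphi=\Phi'(z(r))$ give, for a.e.\ $r\in(h,\tau)$,
\[
\tint\bigl(\Phi(z(r))-\Phi(z(r-h))\bigr)\le-\tint\Bigl(\int_{r-h}^rF\Bigr)\cdot\nabla\Phi'(z(r)).
\]
We divide by $h$, integrate over $r\in(h,\tau)$ and let $h\downarrow0$. Since $z\in C([0,\tau];L^1)$, this yields
\begin{equation}\label{chain}
\tint\Phi(z(\tau))-\tint\Phi(z(0))\le-\frac1\delta\iint_{\{0<z<\delta\}}F\cdot\nabla z.
\end{equation}
On $\{0<z<\delta\}$, the function $w$ lies between two positive constants which do not depend on $\delta$. There we have $w-\hat w=\pm z/J$, and so
\[
F=mw^nJ^{-1}A\nabla z+mw^nz\,A\nabla(J^{-1})\pm m(w^n-\hat w^n)A\nabla\hat w.
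\]
The last two terms are bounded by $C\delta$. Therefore
\[
-F\cdot\nabla z\le-c|\nabla z|^2+C\delta|\nabla z|\le C\delta^2.
\]
The right-hand side of \eqref{chain} is thus at most $C\delta$, and the claim follows as $\delta\downarrow0$.
\end{proof}

\end{document}
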